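\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\E}{\mathbb E}
\newcommand{\un}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1}\par\noindent}
\newcommand{\fin}{\hfill$\square$\par\medskip}

\begin{document}

\title{\bf First Passage of a L\'evy Process:\\ a Necessary and Sufficient Condition\\ for the Asymptotic Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F(\theta,\mu,\rho,x)$ be the joint Laplace transform of the first passage time, the overshoot and the undershoot of a L\'evy process at level $x$. Roynette, Vallois and Volpi expanded $F$ as $x\to+\infty$, assuming a Brownian component, light negative jumps and a growth bound on the transform of the positive jumps. For an arbitrary L\'evy process, we give a necessary and sufficient condition on the Laplace exponent for $F$ to be an exponential polynomial up to $O(e^{-Bx})$, for all $B$ below a prescribed bound. We compute the terms, including a family missing from the earlier statement. The remainder is uniform in the parameters for a large class of processes, and we show that it is not always so. We also characterize the existence of expansions of all orders for the ruin probability.
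\end{abstract}

\noindent\textbf{Keywords:} L\'evy processes, ruin problem, overshoot, undershoot, asymptotic expansion, Wiener--Hopf factorization.

\noindent\textbf{AMS Subject classification:} 60G51, 60E10, 60K05.

\section{Introduction}

\noindent{\bf 1.1} Let $X$ be a real L\'evy process issued from $0$, with Gaussian coefficient $\sigma\ge0$, L\'evy measure $\nu$ and exponent $\psi$, so that $\E e^{zX_t}=e^{t\psi(z)}$. We exclude only the trivial case where $-X$ is a subordinator. For $x>0$ put $T_x=\inf\{t;\,X_t>x\}$, $K_x=X_{T_x}-x$, $L_x=x-X_{T_x-}$ and
\[
F(\theta,\mu,\rho,x)=\E\big(e^{-\theta T_x-\mu K_x-\rho L_x}\un_{\{T_x<\infty\}}\big),\qquad \theta,\mu,\rho\ge0 .
\]
We say that a function has an \emph{expansion of order $B$} if, as $x\to+\infty$, it equals a finite sum $\sum c_jx^{n_j}e^{-\zeta_jx}$ plus $O(e^{-Bx})$, where $c_j,\zeta_j\in\mathbb C$ and $n_j\in\mathbb N$.

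For the ruin probability $F(0,0,0,x)$, the first term is Cram\'er's estimate \cite{BD}. Roynette, Vallois and Volpi (\cite{RVV}, Theorem 2.4; see also \cite{RVV2}) stated expansions of $F$ whose exponents are the zeros of $\psi-\theta$. They assume that $\sigma>0$, that the negative jumps have all exponential moments, that $\theta$ is small, that $\psi=\theta$ has a Cram\'er root, and that
\[
N(z)=\int_{(1,\infty)}e^{zy}\nu(dy)
\]
has a meromorphic continuation which is $O(|z|)$ in vertical strips.

For renewal functions and suprema of random walks, expansions were obtained by Stone \cite{St}, Sgibnev \cite{Sg}, Dombry and Rabehasaina \cite{DR}, and Kolesko, Meiners and Tomic \cite{KMT}. The paper \cite{DR} is the closest to ours. In the non-lattice case it assumes that the characteristic equation stays bounded away from zero at infinity in strips, and it treats the ruin probability of the compound Poisson model. Exact formulas are known for special families: positive jumps with rational transform \cite{LM}, meromorphic processes \cite{KKP,KM}, and bounded positive jumps \cite{KP}. Exponential convergence of overshoots is studied in \cite{DT}. These works give sufficient conditions. We know of no characterization of the processes for which $F$ has an expansion.

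\medskip\noindent{\bf 1.2} Theorem~\ref{main} gives one. Let $\theta>0$ and $0<B_*\le\infty$.
\begin{quote}
\emph{The functions $F(\theta,\mu,\rho,\cdot)$, $\mu,\rho\ge0$, have expansions of every order $B<B_*$ if and only if $\psi$ continues meromorphically to $0<\Re z<B_*$ from a strip of convergence and, in each strip $0<\Re z\le B<B_*$, the function $\psi-\theta$ has finitely many zeros, finitely many poles and polynomial growth.}
\end{quote}
The same holds for $\theta=0$, with a proviso for lattice processes. Nothing is assumed about $\sigma$, the negative jumps or the existence of a real root, and no lower bound on $|\psi-\theta|$ is required. When $\sigma>0$, the condition becomes $N(z)=o(|z|^2)$ in strips. The remainder is then uniform in $\mu,\rho\ge0$ and locally uniform in $\theta\ge0$.

The coefficients are given by the Wiener--Hopf factors. Moreover, each pole $\beta$ of $N$ gives rise to an exponent $\beta+\rho$. These exponents are absent from the statement of \cite{RVV}, whose proof is written for $\rho=0$; see Remark~\ref{rem}.

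The proof starts from the quintuple law \cite{DK,GM} and uses smoothing and a contour shift, as in \cite{St,DR}. To pass from the absence of zeros to a lower bound, we borrow the argument by which Littlewood deduced the Lindel\"of hypothesis from the Riemann hypothesis (\cite{Ti}, \S14.2). Without a Brownian component the ladder exponent need not grow on vertical lines. We replace its growth by a weak type inequality of Kolmogorov's kind.

\medskip\noindent{\bf 1.3} Section~\ref{sec:ruin} characterizes the existence of expansions of all orders for the ruin probability alone. When $\sigma>0$, the growth hypothesis of \cite{RVV} turns out to be necessary for this.

\medskip\noindent{\bf 1.4} Section~\ref{sec:ex} shows that polynomial growth cannot be dropped from the criterion, and that uniformity in $\mu$ can fail. We do not decide what happens at the endpoint $B=B_*$.

\section{Existence and form of the expansion of $F(\theta,\mu,\rho,\cdot)$}

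We always write $z=a+iu$. For a measure or function $f$ on $[0,\infty)$ we put $\widehat f(z)=\int e^{zy}f(dy)$. We have
\[
\psi(z)=cz+\frac{\sigma^2z^2}2+\int\big(e^{zy}-1-zy\un_{\{|y|\le1\}}\big)\nu(dy).
\]
The function $\psi-N$ is holomorphic in $a>0$ and continuous in $a\ge0$, so a continuation of $N$ gives one of $\psi$. Set
\[
r_\nu=\sup\{r\ge0;\ N(r)<\infty\},\qquad \Psi(u)=|1-\psi(iu)| .
\]
We use three results of fluctuation theory.

\smallskip\noindent(W1) \emph{Wiener--Hopf factorization} (\cite{Be}, Ch.~VI; \cite{Ky}, Ch.~6). For $\theta>0$ and $\Re q\ge0$ let
\begin{equation}\label{frist}
\kappa_\theta(q)=\exp\int_0^\infty\E\big(e^{-t}-e^{-\theta t-q|X_t|};\,X_t\ge0\big)\frac{dt}t ,
\end{equation}
and define $\kappa^-_\theta$ in the same way with the event $\{X_t<0\}$. These functions extend continuously to $\theta\ge0$, $\Re q\ge0$. For each $\theta$ they are non-zero Laplace exponents of possibly killed subordinators. Dropping the index $\theta$, we have
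\[
\kappa(q)=\kappa(0)+dq+\int_{(0,\infty)}(1-e^{-qs})\Pi(ds),\qquad \theta-\psi(iu)=\kappa(-iu)\kappa^-(iu).
\]
The function $\kappa$ is not constant, and $\kappa(0)=0$ exactly when $\theta=0$ and $\sup_tX_t=\infty$ a.s. Note that $\Re\kappa(z)\ge\kappa(a)>0$ for $a>0$, and likewise for $\kappa^-$. Let $U$ and $V$ be the potential measures with Laplace transforms $1/\kappa$ and $1/\kappa^-$. By the Markov property,
\begin{equation}\label{subadd}
U[y,y+t]\le U[0,t]\le e/\kappa(1/t),\qquad V[y,y+t]\le V[0,t].
\end{equation}
Moreover $F(\theta,0,0,x)=1-\kappa(0)U[0,x]$.

\smallskip\noindent(W2) \emph{Vigon's identity} (\cite{Vi}; \cite{DK}, Corollary 6; \cite{GM}, \S3). Put
\[
Q(dv,dw)=\un_{\{0\le v<w\}}V(dv)\nu(dw),\qquad s=w-v .
\]
Then $\Pi$ is the image of $Q$ under $s$.

\smallskip\noindent(W3) \emph{The quintuple law} (\cite{DK}; \cite{GM}, Theorem 3.2). For $x>0$ we have $L_x=0$ a.s.\ on $\{K_x=0\}$, and for $f\ge0$
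\[
\E\big(e^{-\theta T_x}f(K_x,L_x);\,T_x<\infty,\,K_x>0\big)=\int_{[0,x]}U(dy)\int_{s>x-y}f(s-x+y,\,v+x-y)\,dQ .
\]

Since $V[0,w]\le2V[0,w/2]$, and $s\ge w/2$ when $v\le w/2$, we get for $m>0$
\begin{equation}\label{mass}
\int(1-e^{-mw})\,dQ\le4\int_{(0,\infty)}(1-e^{-mw/2})V[0,w/2]\,\nu(dw)\le4\kappa(m).
\end{equation}
Let $Q_0$ and $Q_1$ be the restrictions of $Q$ to $\{w\le1\}$ and $\{w>1\}$. By (\ref{mass}), the mass $|Q_1|$ is finite. For $a<0$ define
\begin{equation}\label{defA}
\Phi(z)=\kappa(-z),\qquad A(z)=d+\int\frac{e^{zs-\rho w}-e^{-\mu s-\rho v}}{z-\rho+\mu}\,dQ ,
\end{equation}
the singularity at $z=\rho-\mu$ being removable. We often write $F(x)$ for $F(\theta,\mu,\rho,x)$.

\begin{prop}\label{transf}
\begin{enumerate}
\item For $a<0$ we have $\widehat F=A/\Phi$. When $\rho=0$ this is the Pecherskii--Rogozin identity
\begin{equation}\label{PR}
\kappa(\mu)/\Phi(z)=1+(\mu+z)\widehat F(z).
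\end{equation}
\item Suppose that $r_\nu>0$ and that $N$ extends meromorphically to $a<B_*$, with set of poles $\cP$. Then $\Phi$ and $A$ extend meromorphically to $a<B_*$, and $\Phi=(\theta-\psi)/\kappa^-$ for $0<a<B_*$. In this half-plane the poles of $\Phi$ are exactly the points of $\cP$, and those of $A$ are exactly the points of $\cP+\rho$.
\item If $\kappa(0)>0$, then $\Phi$ has no zero in $a\le0$. If $\kappa(0)=0$, its only zero there is $0$, unless $X$ lives on a lattice $l\mathbb Z$, in which case there are infinitely many.
\end{enumerate}
\end{prop}

\pf{Proposition~\ref{transf}}
1. For real $y$ put
\begin{equation}\label{gh}
\begin{split}
h(y)&=\int\un_{\{0\le y<s\}}e^{-\rho(v+y)-\mu(s-y)}\,dQ,\\
g(y)&=\int\un_{\{0\le y<s\}}\big(1-e^{-\rho(v+y)-\mu(s-y)}\big)dQ .
\end{split}
\end{equation}
The function $g$ is bounded, by (\ref{mass}). From (W1) and (W3),
\begin{equation}\label{repr}
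F(x)=1-\kappa(0)U[0,x]-(U*g)(x),\qquad U*h\le F\le1 .
\end{equation}
By (W2), $g+h$ is the tail of $\Pi$, so $\Phi(z)=\kappa(0)-z(d+\widehat g(z)+\widehat h(z))$. Taking transforms in (\ref{repr}) gives $\widehat F=(d+\widehat h)/\Phi$, and $d+\widehat h=A$ by Fubini's theorem. If $\rho=0$, then $(\mu+z)A(z)=\kappa(\mu)-\Phi(z)$.

2. Put $P_\rho(z)=\int e^{zs-\rho w}dQ_1$. Let $A_0$ be defined as $A$, with $Q_0$ in place of $Q$. Then
\begin{align}
\Phi&=\Phi_0-P_0, &\Phi_0(z)&=\kappa(0)+|Q_1|-dz+\int(1-e^{zs})\,dQ_0,\label{dec1}\\
A&=A_0+A_1, &A_1(z)&=\frac{P_\rho(z)-\int e^{-\mu s-\rho v}dQ_1}{z-\rho+\mu}.\label{dec2}
\end{align}
The functions $A_0$ and $\Phi_0$ are entire, and $\Phi_0'$ is bounded in every left half-plane. So far no assumption on $r_\nu$ is needed. For $0<a<r_\nu$, adding and subtracting the region $v\ge w$ gives
\begin{equation}\label{cont}
P_\rho(z)=\frac{N(z-\rho)}{\kappa^-(z)}-E_\rho(z),\qquad
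E_\rho(z)=\iint_{1<w\le v}e^{-z(v-w)-\rho w}V(dv)\nu(dw).
\end{equation}
By (\ref{subadd}), $E_\rho$ is holomorphic in $a>0$ and $|E_\rho(z)|\le N(0)/\kappa^-(a)$. Fix $r_0$ with $0<r_0<\min(r_\nu,B_*)$. Then also
\begin{equation}\label{left}
|P_\rho(z)|\le P_0(r_0)\le N(r_0)/\kappa^-(r_0),\qquad a\le r_0 .
\end{equation}
These formulas give the continuations and their poles, because $\kappa^-$ does not vanish in $a>0$ and $\beta+\mu\ne0$ for $\beta\in\cP$. Finally, $\Phi\kappa^-$ and $\theta-\psi$ are holomorphic in $0<a<r_\nu$ and have the same continuous boundary values on $a=0$. So they coincide.

3. We have $\Re\Phi(z)\ge\kappa(-a)$ for $a\le0$. If $\Phi(iu)=0$ with $u\ne0$, then $\theta=0$ and $\psi(iu)=0$, so $X$ lives on a lattice. For a lattice process, $\Phi$ is periodic by (\ref{frist}).
\fin

Fix $B_*\in(0,\infty]$. We say that an estimate holds \emph{in strips} if it holds as $|u|\to\infty$, uniformly for $a$ in each compact subset of $(-\infty,B_*)$. Our conditions are the following.
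\begin{itemize}
\item[(H1)] $r_\nu>0$, and $N$ extends meromorphically to $a<B_*$.
\item[(H2)] For each $B<B_*$, the function $\psi-\theta$ has finitely many zeros and poles in $0<a\le B$. If $\theta=0$ and $\sup_tX_t=\infty$ a.s., then $X$ does not live on a lattice.
\item[(H3)] $N$ has polynomial growth in strips; the degree may depend on the strip.
\end{itemize}
Uniformity will be obtained under a stronger form of (H3):
\begin{itemize}
\item[(U)] $N(z)=O(\Psi(u))$ in strips.
\end{itemize}
Under (H1), let $\cZ$ be the set of zeros of $\Phi$ and put $\mathcal E=\cZ\cup(\cP+\rho)$. For $\zeta\in\mathcal E$ with $\Re\zeta<B_*$, define the polynomial
\begin{equation}\label{coef}
C_\zeta(x)=-\mathop{\rm Res}_{z=\zeta}\ e^{-(z-\zeta)x}\frac{A(z)}{\Phi(z)} .
\end{equation}

\begin{thm}\label{main}
Let $\theta\ge0$ and $0<B_*\le\infty$.
\begin{enumerate}
\item The functions $F(\theta,\mu,\rho,\cdot)$, $\mu,\rho\ge0$, all have expansions of every order $B<B_*$ if and only if {\rm(H1)}, {\rm(H2)} and {\rm(H3)} hold.
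\item Assume {\rm(H1)--(H3)}. Let $0<B_1<B_*$ and $\eta,\eps>0$. There is a constant $C$ such that
\begin{equation}\label{exp}
\Big|F(\theta,\mu,\rho,x)-\sum_{\zeta\in\mathcal E,\ \Re\zeta<B}C_\zeta(x)e^{-\zeta x}\Big|\le C(1+\mu+\rho)^\eps e^{-Bx}
\end{equation}
whenever $x>0$, $\mu,\rho\ge0$, $0<B\le B_1-\eta$, and no point of $\mathcal E$ has its real part in $[B,B+\eta]$.
\item If moreover {\rm(U)} holds, then (\ref{exp}) is true with $\eps=0$. The same $C$ then serves for all $\theta$ in any compact set $\Theta\subset[0,\infty)$ on which {\rm(H2)} holds.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
\begin{enumerate}
\item If $B_*\le r_\nu$, the expansions exist if and only if {\rm(H2)} holds, and they are then uniform in $\mu,\rho\ge0$.
\item Suppose that $|\psi(iu)|\to\infty$, that {\rm(H1)} holds, and that
\begin{equation}\label{small}
N(z)=o(\Psi(u))\quad\text{in strips}.
\end{equation}
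Then (\ref{exp}) holds with $\eps=0$ for every $\theta\ge0$, locally uniformly in $\theta$.
\item Suppose that $|\psi(iu)|\ge|u|^\alpha$ for some $\alpha>0$ and all large $|u|$. Then {\rm(H1)} and (\ref{small}) are also necessary for the expansions to exist at even one value of $\theta$. When $\sigma>0$, (\ref{small}) reads $N(z)=o(u^2)$.
\end{enumerate}
\end{cor}

\begin{rem}\label{rem}\rm
\begin{enumerate}
\item Let $\gamma\notin\cP+\rho$ be a simple zero of $\psi-\theta$ with $\Re\gamma>0$. Then
\[
C_\gamma=\frac{A(\gamma)\kappa^-(\gamma)}{\psi'(\gamma)},\qquad\text{where } A(\gamma)=\frac{\kappa(\mu)}{\mu+\gamma}\text{ if }\rho=0 .
\]
For $\rho=0$, (\ref{PR}) shows that such a zero of order $n$ gives a polynomial of degree exactly $n-1$, and that $\cP$ contributes nothing. A real zero $\gamma_0\in[0,r_\nu)$ of $\Phi$ has coefficient $-A(\gamma_0)/\Phi'(\gamma_0)>0$.
\item Suppose that $N(z)\sim r/(\beta-z)$ near $\beta$ and that $\beta+\rho\notin\cZ\cup\cP$. By (\ref{dec2}) and (\ref{cont}), the expansion contains the term
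\[
\frac{r}{(\beta+\mu)(\theta-\psi(\beta+\rho))}\,e^{-(\beta+\rho)x}.
\]
This already happens for Brownian motion plus exponential jumps. More generally, if $r_\nu<B<B_*$, then $r_\nu\in\cP$ by Landau's theorem: the abscissa of convergence of the transform of a positive measure is a singular point. So for all small $\rho>0$ the expansion has a non-zero term whose exponent is not a zero of $\psi-\theta$. Theorem 2.4 of \cite{RVV} needs this correction when $B>r_\nu$.
\item Let $\sigma>0$ and $\nu(dy)=e^{-y}(1+\cos e^y)\,dy$ on $(0,\infty)$, with arbitrary negative jumps. The substitution $t=e^y$ shows that $N$ is meromorphic in $\mathbb C$ and that $N(z)=\Gamma(z-1)\cos\frac{\pi(z-1)}2+O(1)$ in strips. By Stirling's formula, $|N(z)|$ is of order $|u|^{a-3/2}$ for $a>3/2$. Thus $r_\nu=1$, the bound $O(|z|)$ stops at $a=5/2$, and the largest admissible $B_*$ is exactly $7/2$.
\end{enumerate}
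\end{rem}

\pf{Theorem~\ref{main}}
The constants $C$ may depend on $X$, $B_1$, $\eta$, $\eps$, on the strip considered, and on a compact set $\Theta$ containing $\theta$. Except for part 3, $\Theta=\{\theta\}$. They never depend on $\mu$, $\rho$, $B$, $x$ or $u$. We write $\asymp$ for two-sided bounds with such constants, and we put $m=1+\mu+\rho$.

\paragraph{Step 1: The Wiener--Hopf factors on vertical lines.}
Let $z_u=-1+iu$. For $b>0$ let $D_b(u)$ be the closed disc with centre $z_u$ and radius $b+1$. Let $D(u)$ be the concentric disc of radius $1/2$. Suppose that $b<b'$ and that $f$ is holomorphic on $D_{b'}(u)$. The Borel--Carath\'eodory inequality and Hadamard's three circles theorem give
\begin{align}
\sup_{D_b(u)}|f|&\le C\sup_{D_{b'}(u)}\Re f\qquad\text{if }f(z_u)=0,\label{BC}\\
\sup_{D_b(u)}|f|&\le\Big(\sup_{D(u)}|f|\Big)^\tau\Big(\sup_{D_{b'}(u)}|f|\Big)^{1-\tau}.\label{Had}
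\end{align}
Here $\tau=\tau(b,b')\in(0,1)$, and $\tau\to1$ as $b'\to\infty$.

Put $k(u)=|\kappa_1(iu)|$ and $k^-(u)=|\kappa^-_1(iu)|$. These functions are even, they lie between $1$ and $C(1+|u|)$, and $kk^-=\Psi$. If $\theta\le\theta'$, $0\le a\le a'$ and $(\theta,a)\ne(0,0)$, then (\ref{frist}) yields
\begin{equation}\label{comp}
\Big|\log\frac{\kappa_{\theta'}(a'+iu)}{\kappa_\theta(a+iu)}\Big|\le\log\frac{\kappa_{\theta'}(a')}{\kappa_\theta(a)} ,
\end{equation}
and likewise for $\kappa^-$. Comparing both $(\theta,a)$ and $(1,0)$ with $(\theta+1,a)$, we obtain
\begin{equation}\label{asym}
|\kappa(z)|\asymp k(u),\quad|\kappa^-(z)|\asymp k^-(u)\qquad\text{for $a$ in a compact subset of }(0,\infty).
\end{equation}
In $a<0$ the function $f=\log(\Phi/\Phi(z_u))$ satisfies $|\Im f|\le\pi$. The Borel--Carath\'eodory inequality with radii $1/2$ and $1$ gives
\begin{equation}\label{2pi}
|\log(\Phi/\Phi(z_u))|\le2\pi\quad\text{on }D(u).
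\end{equation}
In particular $k(u')\asymp k(u)$ when $u'-u$ is bounded. The same holds for $k^-$ and $\Psi$.

\begin{lem}\label{weak}
For each $\tau>0$ there is $C_\tau$ such that
\[
\int_{-T}^Tk(u)^{-1-\tau}du\le C_\tau\frac T{\kappa(T)},\qquad T\ge1,\ \theta\in\Theta.
\]
\end{lem}

\begin{lem}\label{litt}
Suppose that $\Phi$ is meromorphic in $a<B_*$, with finitely many zeros and poles in each half-plane $a\le B<B_*$. Let $0<b<B_*$.
\begin{itemize}
\item[(i)] If $\Phi$ or $1/\Phi$ has polynomial growth in strips, then $\log(|\Phi|/k(u))=o(\log|u|)$ uniformly on $D_b(u)$, as $|u|\to\infty$.
\item[(ii)] If $\Phi(z)=O(k(u))$ in strips, then $|\Phi|\asymp k(u)$ on $D_b(u)$ for large $|u|$.
\end{itemize}
\end{lem}

\pf{Lemma~\ref{weak}}
For $\lambda>0$, the function $\Re(\lambda+\kappa(q))^{-1}$ is bounded, positive and harmonic in $\Re q\ge1$. Poisson's formula at $q=1+T$ gives
\[
\frac1\pi\int\frac T{T^2+u^2}\,\Re\frac1{\lambda+\kappa(1+iu)}\,du=\frac1{\lambda+\kappa(1+T)}\le\frac1{\kappa(T)} .
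\]
Where $|\kappa(1+iu)|\le\lambda$, the real part is at least $1/(4\lambda)$. So the set of such $u$ in $[-T,T]$ has measure at most $8\pi\lambda T/\kappa(T)$. Since $|\kappa(1+iu)|\ge\kappa(1)$, it remains to sum over the levels $\lambda=2^n\kappa(1)$, $n\ge0$, and to use (\ref{asym}).
\fin

\pf{Lemma~\ref{litt}}
Take $b<b'<b''<B_*$. For large $|u|$, the function $f=\log(\Phi/\Phi(z_u))$ is holomorphic on $D_{b''}(u)$, and $|\Phi(z_u)|\asymp k(u)$. In case (i), either $\Re f$ or $-\Re f$ is at most $C\log|u|$ on this disc. By (\ref{BC}), $|f|\le C\log|u|$ on $D_{b'}(u)$. By (\ref{Had}) and (\ref{2pi}), $|f|\le C(\log|u|)^{1-\tau}$ on $D_b(u)$. In case (ii), $\Re f\le C$ and (\ref{BC}) suffices.
\fin

\paragraph{Step 2: The conditions are necessary.}
Suppose that the expansions exist. The transform of an exponential polynomial is a rational function vanishing at infinity. Hence each $\widehat F$ extends meromorphically to $a<B_*$, has finitely many poles in each half-plane $a\le B<B_*$, and is $O(1)$ in strips. Apply (\ref{PR}) with $\mu=1$. It shows that $\Phi$ is meromorphic in $a<B_*$, that it has finitely many zeros in each of these half-planes, and that $1/\Phi=O(|u|)$ in strips.

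Since $\Phi(0-)$ is finite, $\Phi$ is holomorphic at $0$. So is $P_0=\Phi_0-\Phi$. By Landau's theorem, the integral $P_0(r)$ converges for some $r>0$. As $P_0(r)\ge e^{-r}V[0,1]N(r)$, we get $r_\nu>0$. The formula
\begin{equation}\label{Nfrom}
N=\kappa^-\,(\Phi_0-\Phi+E_0),\qquad a>0,
\end{equation}
then proves (H1).

Let $B<B_*$. Since $\cP$ is countable, we can choose $\rho\in(0,B_*-B)$ outside $\cP-\cP$. If $\beta\in\cP$ and $\Re\beta\le B$, then $\beta+\rho$ is a pole of $A$ and not of $\Phi$. It is therefore a pole of $\widehat F=A/\Phi$, and there are only finitely many such $\beta$. With Proposition~\ref{transf}, this proves (H2). Finally Lemma~\ref{litt}(i) shows that $\Phi$ has polynomial growth in strips, and (\ref{Nfrom}) gives (H3).

\paragraph{Step 3: Estimates far from the real axis.}
From now on we assume (H1)--(H3). We take $0<\eps\le\eta/(8B_1+8)$ for part 2, and $\eps=0$ for part 3. We may suppose that $\eta<B_1$, so $\eps<1/8$.

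\begin{lem}\label{est}
There are $R\ge1$, $C$ and $\tau\in(0,1)$, with $\tau$ independent of $\eps$, such that for $-1\le a\le B_1$ and $|u|\ge R$,
\begin{gather}
|\Phi(z)|\ge C^{-1}|u|^{-\eps}k(u),\label{e1}\\
|N(z)|\le C|u|^\eps\Psi(u)^{1-\tau},\qquad|P_\rho(z)|\le C|u|^\eps k(u)^{1-\tau},\label{e2}\\
|A_0(z)|\le C\frac{\kappa(m+|u|)}{m+|u|},\qquad|A_1(z)|\le C\frac{|u|^\eps k(u)}{m+|u|}.\label{e3}
\end{gather}
\end{lem}

\pf{Lemma~\ref{est}}
Fix $B_2\in(B_1,B_*)$. In any strip, $\Phi_0(z)-\Phi(z_u)$ is bounded. So (\ref{dec1}), (\ref{cont}), (\ref{left}) and (\ref{asym}) give
\begin{equation}\label{NPhi}
|\Phi(z)|\le Ck(u)+C\frac{|N(z)|}{k^-(u)},\qquad|N(z)|\le Ck^-(u)\big(k(u)+|\Phi(z)|\big).
\end{equation}
Thus case (i) of Lemma~\ref{litt} applies, and case (ii) applies under (U). This proves (\ref{e1}) for each fixed $\theta$. It also gives $|N(z)|\le C|u|^\eps\Psi(u)$ for all $a\le B_2$ and large $|u|$. By (\ref{cont}) and (\ref{left}), $|P_\rho(z)|\le C|u|^\eps k(u)$ in the same region. Both $N$ and $P_\rho$ are bounded on $D(u)$, so (\ref{Had}) yields (\ref{e2}) with $\tau=\tau(B_1,B_2)$.

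Under (U) we must check that (\ref{e1}) is uniform on $\Theta$. Let $\theta\to\theta_0$ in $\Theta$. By (\ref{NPhi}), $|\Phi_\theta-\Phi_{\theta_0}|/k(u)$ is bounded on $D_{B_2}(u)$ for $|u|$ beyond a threshold independent of $\theta$. By (\ref{comp}), it tends to $0$ on $D(u)$, uniformly in $u$. By (\ref{Had}), it does so on $D_{B_1}(u)$. Hence (\ref{e1}) holds near $\theta_0$ with fixed $R$ and $C$, and we conclude by compactness.

The integrand in (\ref{defA}) equals
\begin{equation}\label{kern}
e^{-\rho v}\int_0^se^{(z-\rho)y-\mu(s-y)}dy .
\end{equation}
Put $T=m+|u|$. For $s\le1$, the modulus of (\ref{kern}) is at most
\[
e^{B_1}\min\big(s,\,1/\mu,\,1/\rho,\,2/|u|\big)\le C(1-e^{-Ts})/T .
\]
With (W2), this proves the bound for $A_0$.

By (\ref{dec2}) and (\ref{e2}), $|z-\rho+\mu|\,|A_1(z)|\le C|u|^\eps k(u)$. As $|u|\ge1$, we have $T\le C|z-\rho+\mu|+2\rho$, so it remains to bound $\rho|A_1|$. If $\rho\le2B_1$, use $|z-\rho+\mu|\ge1$. If $\rho>2B_1$, then (\ref{kern}) gives $\rho|A_1|\le2|Q_1|$.
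\fin

\paragraph{Step 4: Expansion of local averages.}
Put $b=B+\eta/2$. Let $\cC$ be the positively oriented boundary of the rectangle $\{-1\le a\le b,\ |u|\le R\}$. We claim that
\begin{equation}\label{onC}
|1/\Phi|\le C\quad\text{and}\quad|A|\le C\qquad\text{on }\cC .
\end{equation}
On the left side this follows from the definitions, and on the horizontal sides from Lemma~\ref{est}. The right side is at distance at least $\eta/2$ from $\mathcal E$.

Near a point of $\cP$, $|\Phi_\theta|$ is large uniformly in $\theta\in\Theta$. Off $\cP$, the family $(\Phi_\theta)$ is locally bounded, so by Vitali's theorem it depends continuously on $\theta$, locally uniformly in $z$. If $\Phi_{\theta_n}(z_n)\to0$ along a convergent sequence $(\theta_n,z_n)$, Hurwitz's theorem therefore gives zeros of $\Phi_{\theta_n}$ at distance $o(1)$ from $z_n$. This proves the first bound.

For the second, $A_0$ is bounded by (\ref{kern}). If $a\le\rho+r_0$, then (\ref{kern}) gives $|A_1|\le P_0(r_0)/r_0$. Otherwise $|z-\rho+\mu|\ge r_0$, and $z-\rho$ stays in a fixed compact set disjoint from $\cP$. Then (\ref{dec2}) and (\ref{cont}) apply, and (\ref{onC}) is proved.

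For a function $G$ whose transform is meromorphic in $a<B_*$, with no pole on $\cC$, set
\[
G^{\cC}(y)=-\frac1{2\pi i}\oint_{\cC}e^{-zy}\widehat G(z)\,dz .
\]
By the residue theorem, $F^{\cC}$ is the sum in (\ref{exp}).

\begin{lem}\label{inv}
Let $M\ge1$. Let $\alpha_0\le\alpha$ be positive measures on $[0,\infty)$, with $\alpha_0$ carried by $[0,2]$ and $\widehat\alpha$ meromorphic in $a<B_*$. Suppose that $\alpha*U$ has a density $G\le C$, and that $|\widehat G|\le C$ on $\cC$. Suppose also that (\ref{e3}) holds with $\widehat\alpha_0$, $\widehat\alpha-\widehat\alpha_0$, $M$ in place of $A_0$, $A_1$, $m$. Then, for $y\ge0$ and $0<\delta\le1/M$,
\[
\Big|\frac1\delta\int_y^{y+\delta}(G-G^{\cC})(t)\,dt\Big|\le C'\delta^{-2\eps}\Big(1+\log\frac1{M\delta}\Big)e^{-by},
\]
where $C'$ depends on $M$, $\alpha$ and $\alpha_0$ only through the constants in the hypotheses.
\end{lem}

\pf{Lemma~\ref{inv}}
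Let $\ell=B_1+1$, and let $G_0$ be the density of $\alpha_0*(e^{-\ell t}U(dt))$. Then $G_0(y)\le e^{-\ell(y-2)}G(y)\le Ce^{-\ell y}$ a.e. So $\widehat G_0(z)=\widehat\alpha_0(z)/\Phi(z-\ell)$ is holomorphic and bounded in $a\le B_1$. Put
\[
H(z)=\widehat G(z)-\widehat G_0(z)=\frac{\widehat\alpha(z)-\widehat\alpha_0(z)}{\Phi(z)}+\widehat\alpha_0(z)\,\frac{\Phi(z-\ell)-\Phi(z)}{\Phi(z)\Phi(z-\ell)} .
\]
Let $-1\le a\le b$ and $|u|\ge R$. We have $|\Phi(z-\ell)|\asymp k(u)$ by (\ref{asym}). By (\ref{dec1}), (\ref{left}) and (\ref{e2}), we also have $|\Phi(z-\ell)-\Phi(z)|\le C|u|^\eps k(u)^{1-\tau}$. Hence
\begin{equation}\label{H}
|H(z)|\le C|u|^{2\eps}\,\frac{1+\kappa(M+|u|)\,k(u)^{-1-\tau}}{M+|u|}\le C|u|^{2\eps} .
\end{equation}
Moreover $H$ is bounded on $\cC$.

Split each of the lines $a=-1$ and $a=b$ into the blocks $|u|\le M$ (for $n=0$) and $2^{n-1}M<|u|\le2^nM$ (for $n\ge1$). By (\ref{H}), Lemma~\ref{weak} and the inequality $\kappa(2T)\le2\kappa(T)$, the integral of $|H|$ over the $n$-th block is at most $C(2^nM)^{2\eps}$. The function $j(z)=(1-e^{-\delta z})/(\delta z)$ satisfies $|j(z)|\le C\min(1,1/(\delta|u|))$. So on both lines
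\begin{equation}\label{L1}
\int|jH|\,du\le C\sum_{n\ge0}(2^nM)^{2\eps}\min\Big(1,\frac1{2^nM\delta}\Big)\le C\delta^{-2\eps}\Big(1+\log\frac1{M\delta}\Big).
\end{equation}
The continuous function $y\mapsto\delta^{-1}\int_y^{y+\delta}(G-G_0)$ has bilateral transform $jH$. By Fourier inversion, it equals $(2\pi i)^{-1}\int_{a=-1}e^{-zy}j(z)H(z)\,dz$. We move the line to $a=b$. The horizontal contributions vanish in the limit, by (\ref{H}). Since $\widehat G_0$ is holomorphic, we get
\[
\frac1\delta\int_y^{y+\delta}(G-G_0-G^{\cC})(t)\,dt=\frac1{2\pi i}\int_{a=b}e^{-zy}j(z)H(z)\,dz .
\]
The lemma follows from (\ref{L1}) and the bound on $G_0$.
\fin

\paragraph{Step 5: Proof of (\ref{exp}).}
By (\ref{onC}), $F^{\cC}(y)$ and its derivative are bounded by $Ce^y$ for $y\ge0$. This settles the case $x\le1$. For $x>1$ put
\[
\delta=\frac{e^{-(B_1+1)x}}{3m},\qquad\Delta=\delta^{-2\eps}\,x\,e^{-bx},
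\]
and note that $m\delta e^x\le\Delta$. Let $h_0$ be defined as $h$, with $Q_0$ in place of $Q$. Let $\alpha$ and $\alpha_0$ consist of an atom $d$ at $0$ and of the densities $h$ and $h_0$ respectively. Then $\alpha*U$ has density $F$, by Proposition~\ref{transf}. Lemma~\ref{inv} with $M=m$ gives
\begin{equation}\label{avg}
\Big|\frac1\delta\int_{x-\delta}^xF-F^{\cC}(x)\Big|+\Big|\frac1\delta\int_x^{x+\delta}F-F^{\cC}(x)\Big|\le C\Delta .
\end{equation}

The function $F$ need not be monotone, but its increments can be bounded from above. Let $\Lambda_0$ and $\Pi_1$ be the images under $s$ of $(1-e^{-\rho w})Q_0$ and $Q_1$. Put $\Lambda=\Lambda_0+\Pi_1$ and $W=\Lambda*U$. By (\ref{mass}), the mass of $\Lambda$ is at most $C\kappa(m)\le Cm$.

As a function of $y$, the integrand of $g$ in (\ref{gh}) has a non-negative jump at $0$ and a jump $-(1-e^{-\rho w})$ at $s$. In between, its derivative is $\rho-\mu$ times the integrand of $h$. So for $y'<y''$,
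\[
g(y'')-g(y')\ge-\Lambda(y',y'']-\mu\int_{y'}^{y''}h .
\]
With (\ref{repr}), this gives
\[
F(x'')-F(x')\le W(x',x'']+\mu(x''-x'),\qquad0<x'<x'' .
\]
We apply this inequality on each side of $x$ and use (\ref{avg}). We obtain
\begin{equation}\label{last}
|F(x)-F^{\cC}(x)|\le C\Delta+W(x-\delta,x+\delta].
\end{equation}

To bound the last term we use Lemma~\ref{inv} again, now with $M=1/(3\delta)\ge m$. Let $\alpha$ and $\alpha_0$ be the convolutions of $\Lambda$ and $\Lambda_0$ with Lebesgue measure on $[0,3\delta)$. By (\ref{subadd}),
\[
G(y)=W(y-3\delta,y]\le C\kappa(m)/\kappa(M)\le C .
\]
The function $J(z)=(e^{3\delta z}-1)/z$ is bounded by $C/(M+|u|)$ for $-1\le a\le B_1$, and
\[
\widehat\alpha_0=J\widehat\Lambda_0,\qquad\widehat\alpha-\widehat\alpha_0=JP_0,\qquad
\widehat G=J\Big(\frac{\widehat\Lambda_0+\Phi_0}\Phi-1\Big).
\]
By (\ref{e2}) and (\ref{onC}), the hypotheses of the lemma hold, and in fact $|\widehat G|\le Cm\delta$ on $\cC$. Hence $|G^{\cC}(y)|\le Cm\delta e^y$ for $y\ge0$, and
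\[
W(x-\delta,x+\delta]\le\frac1\delta\int_{x+\delta}^{x+2\delta}G\le C\Delta .
\]
By the choice of $\eps$, we have $\Delta\le Cm^{2\eps}xe^{-Bx-\eta x/4}\le Cm^{2\eps}e^{-Bx}$. So (\ref{last}) proves part 3, and also part 2, since $\eps$ may be taken arbitrarily small.

Finally, given $\rho$ and $B<B_*$, the gap condition of part 2 holds for a slightly larger $B$ and a small $\eta$. This proves the sufficiency in part 1.
\fin

\pf{Corollary~\ref{cor}}
1. If $B_*\le r_\nu$, then $N$ is holomorphic in $a<B_*$ and bounded in strips. So (H1), (H3) and (U) hold.

2. We have $\sigma^2u^2+\int|e^{iuy}-1|^2\nu(dy)=-2\Re\psi(iu)\le2\Psi(u)$, and
\[
e^{zy}-e^{iuy}-ay=(e^{ay}-1)(e^{iuy}-1)+(e^{ay}-1-ay).
\]
By the Cauchy--Schwarz inequality on $|y|\le1$, it follows that
\[
|\psi(z)-N(z)-\psi(iu)|\le C\Psi(u)^{1/2},\qquad0\le a\le B .
\]
So (\ref{small}) gives $|\psi(z)-\theta|\sim\Psi(u)$, uniformly in this strip. The zeros and poles in the strip thus form a bounded set. They are finitely many, since $\Phi$ is meromorphic in $a<B_*$. As $|\psi(iu)|\to\infty$, $X$ does not live on a lattice. Hence (H2) holds for every $\theta$, and (U) is clear.

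3. If the expansions exist, then (H1)--(H3) hold. Apply (\ref{e2}) with $\eps<\alpha\tau$.
\fin

\section{Expansions of all orders for the ruin probability}\label{sec:ruin}

Step 2 used the undershoot to count the poles. We now ask only for an expansion of $F(x)=F(\theta,0,0,x)$. We assume that $\theta>0$ or that $X$ drifts to $-\infty$, since otherwise $F\equiv1$. Thus $\kappa(0)>0$. In this section $B_*=\infty$.

\begin{thm}\label{ruin}
\begin{enumerate}
\item $F$ has expansions of all orders if and only if {\rm(H1)} holds and there is a single $n$ such that $1/(\psi(z)-\theta)=O(|u|^n)$, as $|u|\to\infty$, in every strip $0<a_1\le a\le a_2$.
\item If $\sigma>0$, this happens if and only if {\rm(H1)} holds and $N(z)=O(|u|)$ in strips. All the functions $F(\theta',\mu,\rho,\cdot)$ then have expansions of all orders.
\end{enumerate}
\end{thm}

\pf{Theorem~\ref{ruin}}
1. Suppose that the expansions exist. The first two paragraphs of Step 2, with $\mu=0$, give (H1) and $1/\Phi=O(|u|)$ in strips. Since $\theta-\psi=\Phi\kappa^-$, we may take $n=1$.

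Conversely, for small $a_1>0$ we have $\Re\Phi(z)\ge\Phi(a_1)>0$ in $a\le a_1$. We may suppose $n\ge0$. Then $1/\Phi$ is bounded on $D(u)$, and is $O(|u|^{n+1})$ on every $D_{b'}(u)$. Taking $b'$ large in (\ref{Had}), we get $1/\Phi=O(|u|^\eps)$ in strips, for every $\eps\in(0,1)$. By (\ref{PR}), $\widehat F$ has finitely many poles in each left half-plane and is $O(|u|^{\eps-1})$ in strips.

Choose a line $a=b>0$ free of poles, and $R$ so large that $\cC$ encloses all poles to its left. Shift the contour as in Lemma~\ref{inv}, with $H=\widehat F$. The average of $F-F^{\cC}$ over $[y,y+\delta]$ is then $O(\delta^{-\eps}e^{-by})$. Take $\delta=e^{-(b+1)x}$ and $y\in\{x-\delta,x\}$. Since $F$ is non-increasing, we obtain $F(x)-F^{\cC}(x)=O(e^{-(b-\eps(b+1))x})$. Here $b$ is arbitrarily large and $\eps$ is arbitrarily small.

2. The sufficiency and the last assertion follow from Corollary~\ref{cor}. Suppose that $F$ has expansions of all orders. For large $|u|$ we have $kk^-=\Psi\asymp u^2$ and $k,k^-\le C|u|$, so $k(u)\asymp|u|$. Hence $|\Phi_0|\asymp|u|$ on every $D_{b'}(u)$. The function
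\[
\frac1\Phi-\frac1{\Phi_0}=\frac{P_0}{\Phi\Phi_0}
\]
is $O(u^{-2})$ on $D(u)$ and $O(|u|)$ on every $D_{b'}(u)$. By (\ref{Had}) with $b'$ large, it is $o(1/|u|)$ in strips. Thus $\Phi\sim\Phi_0$, and (\ref{NPhi}) gives $N=O(u^2)$ in strips. As $N$ is bounded on $D(u)$, one more use of (\ref{Had}) gives $N=O(|u|^\eps)$ for every $\eps>0$.
\fin

\section{Two counterexamples}\label{sec:ex}

\begin{prop}\label{ex}
Let $B_*=4$. For each of the following properties there are a subordinator and a $\theta>0$ which satisfy {\rm(H1)}, {\rm(H2)} and have that property.
\begin{enumerate}
\item $F(\theta,0,0,\cdot)$ has no expansion of order $7/2$.
\item {\rm(H3)} holds, but (\ref{exp}) with $B=7/2$, $\rho=0$ and $\eps=0$ fails for every $C$ independent of $\mu$.
\end{enumerate}
\end{prop}

\pf{Proposition~\ref{ex}}
We multiply a given exponent by a function without zeros, and check that the product is still an exponent.

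\paragraph{Step 1.} Let $t_0=100$, and let $t_n\ge\exp(e^{2t_{n-1}})$ be an integer multiple of $t_{n-1}$. Let $\nu_0$ give mass $2^{-n}t_n/t_{n-1}$ to the point $y_n=2\pi/t_n$, for $n\ge1$. Put
\[
S(z)=2-\frac1{1-z}+\int(1-e^{zy})\nu_0(dy).
\]
For $a\le4$ and $|z-1|\ge1$ we have, uniformly in $n$,
\begin{equation}\label{S}
\Re S(z)\ge\tfrac12,\qquad|S(z)|\le C(1+|z\mp it_n|).
\end{equation}
The first bound holds because $\int(e^{4y}-1)\nu_0(dy)\le5\int y\,\nu_0(dy)<1/2$. For the second, note that $e^{it_ny_j}=1$ for $j\le n$, and that $\int_{y<y_n}y\,\nu_0(dy)\le2\pi/t_n$.

Take $x_n=\log t_n$ in case 1, and $x_n=t_{n-1}$ in case 2. For a small $\lambda\in(0,1)$ put
\[
f(z)=-\lambda\sum_{n\ge1}\sum_\pm2^{-n}\frac{e^{x_n(z\mp it_n-2)}}{(5\pm it_n-z)^4},\qquad a\le4 .
\]
In both cases $x_n\le\log t_n$, so a term with $|u\mp t_n|\ge t_n/2$ has modulus at most $2^{-n}$. For each $z$, all terms but at most one are of this kind. Hence $f$ is holomorphic, and
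\begin{equation}\label{tiny}
|(Se^f)(3+it_n)|\le C\exp(-\lambda2^{-n-4}e^{x_n}).
\end{equation}
In case 2 the exceptional term is at most $e^{2x_n}\le\log(2|u|)$, so $Se^f$ has polynomial growth.

\paragraph{Step 2.} Let $Y=S(e^f-1)$. For $a\le2$ we have $|f|\le C\lambda$. By (\ref{S}),
\[
|Y(z)|\le C\lambda\sum_{n\ge1}\sum_\pm2^{-n}(1+|z\mp it_n|)^{-3},\qquad a\le2,\quad|z-1|\ge1 .
\]
The only possible singularity of $Y$ is a simple pole at $1$, with residue $O(\lambda)$. Consider the real function $p(y)=(2\pi)^{-1}\int e^{-iuy}Y(iu)\,du$. Moving the line to $a\to-\infty$ shows that $p(y)=0$ for $y<0$. Moving it to $a=2$ shows that $|p(y)|\le C\lambda e^{-y}$ for $y\ge0$. Choose $\lambda$ with $C\lambda\le1$. By Fourier inversion, $\widehat p=Y$.

Let $X$ be the driftless subordinator with L\'evy measure $\nu_0(dy)+(e^{-y}-p(y))\,dy$, and let $\theta=1+\int p=e^{f(0)}$. Then $\kappa^-\equiv1$ and
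\[
\Phi=\theta-\psi=S+\widehat p=Se^f .
\]
By (\ref{S}), all zeros and poles of $\Phi$ in $a<4$ lie in the disc $|z-1|<1$. So (H1) and (H2) hold, and (H3) holds in case 2.

\paragraph{Step 3.} In case 1, an expansion of order $7/2$ would give $1/\Phi(3+it_n)=O(t_n)$, by (\ref{PR}). This contradicts (\ref{tiny}).

In case 2, suppose that the remainder is uniform in $\mu$. By (\ref{PR}), $\widehat F$ is bounded on the circle $|\zeta-1|=1$, uniformly in $\mu\ge1$. The transform of the sum in (\ref{exp}) is $(2\pi i)^{-1}\oint\widehat F(\zeta)(z-\zeta)^{-1}d\zeta$, taken over this circle. So $\widehat F(3+it_n)$ is bounded uniformly in $n$ and $\mu\ge1$. Taking $\mu=t_n$ in (\ref{PR}), we get
\[
|\Phi(3+it_n)|\ge\frac{\kappa(t_n)}{Ct_n}\ge\frac{(1-e^{-2\pi})\,2^{-n}}{Ct_{n-1}} .
\]
Since $x_n=t_{n-1}$, this contradicts (\ref{tiny}) for large $n$.
\fin

\end{document}
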